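# One basis, one determinant: a short proof that badly approximable matrices are hyperplane absolute winning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broderick, Fishman and Simmons proved that the set of badly approximable $m\times n$ matrices is hyperplane absolute winning. We give a short, self-contained proof that uses only linear algebra, Taylor's formula and compactness. Alice keeps a reduced basis of a lattice and makes the span of its first $m$ vectors transverse to one fixed subspace. A single quadratic inequality then keeps the logarithms of the Gram–Schmidt lengths bounded. We also give short proofs of both inhomogeneous versions of the theorem.

## 1. Introduction

Fix $m,n\ge1$ and put $d=m+n$. We write $|\cdot|$ for the Euclidean norm, also on the space $\mathcal M\cong\mathbb R^{mn}$ of real $m\times n$ matrices, so that $|Xy|\le|X||y|$. We write $\|z\|$ for the distance from $z$ to the nearest integer vector. The set of *badly approximable* matrices is
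$$\mathrm{Bad}=\Big\{A\in\mathcal M:\ \inf_{q\in\mathbb Z^n\setminus\{0\}}|q|^{n/m}\,\|Aq\|>0\Big\}.$$

The *hyperplane absolute game* [BFKRW] is played in a Euclidean space with a parameter $\beta\in(0,1/3)$. Bob begins by choosing a closed ball. Whenever he has chosen a ball of radius $\rho$, Alice chooses an affine hyperplane and deletes its closed $\beta\rho$-neighbourhood from that ball. Bob then chooses a closed ball of radius at least $\beta\rho$ in what remains. A set is *hyperplane absolute winning* (HAW) if, for every $\beta$, Alice can ensure that it meets the intersection of Bob's balls.

**Theorem 1** (Broderick–Fishman–Simmons [BFS, Theorem 1.3]). *For all $m,n\ge1$, the set $\mathrm{Bad}$ is HAW.*

### Previous proofs

Schmidt [S] proved that $\mathrm{Bad}$ is winning for his original game. Fishman [F] adapted that proof to the supports of absolutely friendly measures. The case $n=1$ of Theorem 1 is in [BFKRW]. We know of two routes to the general case.

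1. The proof in [BFS] follows Schmidt. It alternates between systems of inequalities for $A$ and for its transpose. It quotes two lemmas of Schmidt that bound the dimension spanned by their integer solutions. It then excludes those solutions by Cramer's rule and an induction over minors of all sizes.

2. Beresnevich, Nesharim and Yang [BNY] showed that a Borel set is HAW if it meets the support of every Ahlfors regular, absolutely decaying measure. This criterion can be combined with [F], which again requires Schmidt's argument. Wu [W1] instead combined it with quantitative nondivergence, the Cantor potential game and estimates in exterior powers. He obtained Theorem 1 with arbitrary weights, and later extended it to general homogeneous spaces [W2]. These are the strongest results we know, and we do not reprove them.

### What is new

The contribution of this paper is the proof. The earlier arguments examine the integer vectors or sublattices that could become short, and exclude them all. We instead maintain one basis whose Gram–Schmidt lengths certify that no short vector exists.

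The key observation is that avoiding the zeros of **one determinant** fixes the motion of **all** the Gram–Schmidt lengths, up to bounded factors (Lemma 4). For a reduced basis, this motion shortens the vector of their logarithms whenever that vector is long (inequality (7)).

The proof of Theorem 1 therefore needs no transposed system, Minkowski theorem, exterior algebra, measure, nondivergence estimate or auxiliary game. It is given in full in Sections 2–4 and quotes no result from the literature.

Several ingredients are known, and we reprove those we use. Lemma 1, and the use of compactness to make it uniform, come from Fishman, Kleinbock, Merrill and Simmons [FKMS]. Lemma 3 is the exchange step of lattice reduction [LLL]; see [BA] for its effect on sums of squares. The passage from lattices to approximation is Dani's correspondence [D]. Drift inequalities on spaces of lattices are familiar from random walks [EM, BdS].

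## 2. Making one subspace transverse

Fix $\beta\in(0,1/3)$. We say that Alice *waits* when she chooses a hyperplane through the centre of Bob's ball. This at least halves the radius. If $r$ is smaller than the initial radius, then the first ball of radius at most $r$ has radius greater than $\beta r$.

Let $\mathbb B$ be the closed unit ball of $\mathcal M$. We say that Alice can *force* a condition on $X\in\mathbb B$ *by radius $c$* if, in the game starting from $\mathbb B$, she has a strategy under which the radii tend to $0$ and the condition holds throughout each of Bob's balls of radius at most $c$.

**Lemma 1.** *For every nonzero polynomial $P$ on $\mathcal M$ there is $c\in(0,1)$ such that Alice can force $|P(X)|\ge c$ by radius $c$.*

*Proof.* We use induction on the degree. If $P$ is constant, Alice waits. Otherwise some first partial derivative of $P$ is a nonzero polynomial of smaller degree. Let $c'$ be the constant for that derivative.

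Put $L_Y(X)=P(Y)+\nabla P(Y)\cdot(X-Y)$. By Taylor's formula there is $K\ge1$ such that
$$|P(X)-L_Y(X)|\le K|X-Y|^2\qquad(X,Y\in\mathbb B).$$
Let $r=\beta c'/(2K)$. Alice follows the strategy for the derivative until the first ball $B(Y,\rho)$ with $\rho\le r$. Then $\rho>\beta r$ and $|\nabla P(Y)|\ge c'$. She now chooses the hyperplane $\{L_Y=0\}$, and waits from then on. On all later balls,
$$|P|\ \ge\ c'\beta\rho-K\rho^2\ \ge\ K\rho^2\ \ge\ (\beta r)^2 .$$
Since $(\beta r)^2<\rho$, we may take $c=(\beta r)^2$. ∎

**Lemma 2.** *There is $c=c(m,n,\beta)\in(0,1/2]$ such that, for every $m$-dimensional subspace $V\subset\mathbb R^m\times\mathbb R^n$, Alice can force by radius $c$ the condition*
$$|x+Xy|\ge c|v|\qquad\text{for all }v=(x,y)\in V.\tag{1}$$

*Proof.* Write $V=\{(Sz,Tz):z\in\mathbb R^m\}$, where the $d\times m$ matrix $\binom ST$ has orthonormal columns. These pairs $(S,T)$ form a compact set.

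The polynomial $X\mapsto\det(S+XT)$ is nonzero. Indeed, $\binom ST$ has rank $m$, so a maximal independent set of rows of $S$ can be completed to a basis by rows of $T$. Add these rows of $T$, one each, to the remaining rows of $S$. The result is an invertible matrix of the form $S+XT$.

Apply Lemma 1 to this polynomial. The entries of $S+XT$ are bounded on $\mathbb B$, so a lower bound on $|\det(S+XT)|$ gives an upper bound on the inverse matrix. Hence, for some $\varepsilon=\varepsilon(S,T)\in(0,1/2]$, Alice can force by radius $\varepsilon$ that
$$|(S+XT)z|\ge2\varepsilon|z|\qquad\text{for all }z\in\mathbb R^m.$$
The same strategy forces $|(S'+XT')z|\ge\varepsilon|z|$ whenever $|S-S'|+|T-T'|<\varepsilon$. Finitely many of these neighbourhoods cover the compact set of pairs. Take $c$ to be the least of the corresponding values of $\varepsilon$. ∎

From now on $c$ denotes this constant, and $C=d^2\log(1/c)$.

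## 3. The profile of a basis

All bases $b=(b_1,\dots,b_d)$ of $\mathbb R^d$ below have determinant $\pm1$. The *profile* of $b$ is the vector $\ell=\ell(b)\in\mathbb R^d$ of logarithms of its Gram–Schmidt lengths:
$$\ell_i=\log\operatorname{dist}\big(b_i,\ \operatorname{span}(b_1,\dots,b_{i-1})\big).$$
Thus $\sum_i\ell_i=\log|\det b|=0$. If $v$ is a nonzero integer combination of the basis vectors, and its last nonzero coefficient has index $i$, then $|v|\ge e^{\ell_i}$. Therefore
$$|v|\ge e^{-|\ell(b)|}\qquad\text{for every nonzero }v\text{ in the lattice generated by }b.\tag{2}$$

Call $b$ *reduced* if $\ell_i\le\ell_{i+1}+1$ for all $i<d$.

**Lemma 3.** *Every basis can be replaced by a reduced basis of the same lattice without increasing $|\ell|$.*

*Proof.* Suppose $\ell_i>\ell_{i+1}+1$. Subtract an integer multiple of $b_i$ from $b_{i+1}$ so that the component of $b_{i+1}$ along the $i$th Gram–Schmidt vector has length at most $\frac12e^{\ell_i}$. Then exchange $b_i$ and $b_{i+1}$. The new profile $\ell'$ differs from $\ell$ only in positions $i$ and $i+1$, and the sum of these two entries is unchanged. By Pythagoras,
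$$e^{2\ell_{i+1}}\ \le\ e^{2\ell_i'}\ \le\ e^{2\ell_{i+1}}+\tfrac14e^{2\ell_i}\ \le\ \tfrac12e^{2\ell_i}.$$
So the two new entries lie between the two old ones and have the same sum. This gives $|\ell'|\le|\ell|$.

Each such step increases $\sum_j j\ell_j$ by $\ell_i-\ell_i'\ge\frac12\log2$. This sum stays bounded because $|\ell|$ does. Hence the process stops, and it stops at a reduced basis. ∎

Let
$$h=(\underbrace{n,\dots,n}_{m},\underbrace{-m,\dots,-m}_{n}).$$
A reduced profile is nearly increasing, so it points away from $h$. More precisely, every reduced basis satisfies
$$\ell\cdot h=\sum_{i\le m<j}(\ell_i-\ell_j)\ \le\ d^3-\frac{|\ell|}{d}.\tag{3}$$
To see this, note that $\ell_i-\ell_j\le d$ whenever $i\le j$. This bounds each of the $mn$ terms by $d$. For the term with $i=1$ and $j=d$, it gives the better bound
$$\ell_1-\ell_d\ \le\ 2d+\min_i\ell_i-\max_i\ell_i\ \le\ 2d-|\ell|/d,$$
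where the last step uses $\min_i\ell_i\le0\le\max_i\ell_i$. Since $(mn+1)d\le d^3$, inequality (3) follows.

For $t\in\mathbb R$ and $X\in\mathcal M$, define maps of determinant $1$ on $\mathbb R^m\times\mathbb R^n$ by
$$g_t(x,y)=(e^{nt}x,\ e^{-mt}y),\qquad u_X(x,y)=(x+Xy,\ y).$$
If $X\in\mathbb B$, then $u_X^{-1}=u_{-X}$ has operator norm at most $2$, so $|u_Xv|\ge|v|/2$ for all $v$.

**Lemma 4.** *Let $s\ge0$, and let $X\in\mathbb B$ satisfy (1) for $V=\operatorname{span}(b_1,\dots,b_m)$. Then*
$$\ell(g_su_Xb)=\ell(b)+sh+w\qquad\text{with }|w|\le C.$$

*Proof.* Put $G=g_su_X$. By (1), and because $c\le1/2$,
$$|Gv|\ge ce^{ns}|v|\quad(v\in V),\qquad\qquad|Gv|\ge ce^{-ms}|v|\quad(v\in\mathbb R^d).\tag{4}$$
So for every $i$ we have $|Gv|\ge ce^{sh_i}|v|$ on $\operatorname{span}(b_1,\dots,b_i)$. Taking the infimum over $v\in b_i+\operatorname{span}(b_1,\dots,b_{i-1})$ gives
$$\ell_i(Gb)\ge\ell_i(b)+sh_i-\log(1/c).$$
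Thus every entry of $w$ is at least $-\log(1/c)$. The entries of $w$ sum to $0$, because those of $\ell(Gb)$, $\ell(b)$ and $h$ do. Hence $|w_i|\le d\log(1/c)$ for all $i$, and $|w|\le C$. ∎

## 4. Proof of Theorem 1

Put $\tau=d(C+1)$ and $\tau'=\tau+\log(1/\beta)$. Note that $e^{-\tau}\le c$. Direct computation gives
$$g_t\,u_{A+e^{-dt}X}=u_X\,g_t\,u_A.\tag{5}$$

**The strategy.** Alice plays in rounds $k=0,1,2,\dots$. Round $k$ starts with a ball $B(A_k,e^{-dt_k})$ chosen by Bob and a reduced basis $b^k$ of the lattice
$$\Lambda_k=g_{t_k}u_{A_k}\mathbb Z^d.$$
For $k=0$ we take Bob's first ball and any reduced basis of $\Lambda_0$.

In round $k$, Alice identifies the starting ball with $\mathbb B$ through the similarity $X\mapsto A_k+e^{-dt_k}X$, which preserves the rules of the game. She plays the strategy of Lemma 2 for
$$V=\operatorname{span}(b^k_1,\dots,b^k_m)$$
until the first ball whose rescaled radius is at most $e^{-d\tau}$. Write this ball, in the rescaled coordinates, as $B(X,e^{-ds})$. Then $\tau\le s\le\tau'$, and $X$ satisfies (1).

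This ball starts round $k+1$. Thus $t_{k+1}=t_k+s$, and (5) gives
$$\Lambda_{k+1}=g_su_X\Lambda_k.\tag{6}$$
Alice obtains $b^{k+1}$ by applying Lemma 3 to the basis $g_su_Xb^k$.

**The profiles stay bounded.** Let $E_k=|\ell(b^k)|$. By Lemmas 3 and 4 and inequality (3),
$$E_{k+1}^2\ \le\ |\ell(b^k)+sh+w|^2\ \le\ E_k^2+2s\Big(d^3-\frac{E_k}{d}\Big)+2CE_k+|sh+w|^2 .$$
Since $d(C+1)\le s\le\tau'$, it follows that
$$\boxed{\,E_{k+1}^2\le E_k^2-2E_k+R\,}\tag{7}$$
with the constant $R=2\tau'd^3+(\tau'|h|+C)^2$. If $E_k\ge R$, then $E_{k+1}\le E_k$. If $E_k<R$, then $E_{k+1}\le R+1$. Hence $E_k\le E:=\max(E_0,R+1)$ for all $k$.

**The outcome is badly approximable.** Since $t_k\to\infty$, Bob's balls shrink to a single point $A$. For each $k$, identity (5) gives $g_{t_k}u_A\mathbb Z^d=u_Y\Lambda_k$ for some $Y\in\mathbb B$. By (2), every nonzero vector of this lattice has length at least $e^{-E}/2$. So there is $\delta$ with $0<\delta<e^{-mt_0}$ such that
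$$\max\big(e^{nt_k}|Aq-p|,\ e^{-mt_k}|q|\big)>\delta\qquad(k\ge0,\ p\in\mathbb Z^m,\ q\in\mathbb Z^n\setminus\{0\}).\tag{8}$$

Given $q\ne0$, let $k$ be the least index with $e^{-mt_k}|q|\le\delta$. Then $k\ge1$, and minimality gives
$$e^{mt_k}\le e^{m\tau'}e^{mt_{k-1}}<e^{m\tau'}|q|/\delta.$$
By (8),
$$\|Aq\|>\delta e^{-nt_k}>\delta^{1+n/m}e^{-n\tau'}\,|q|^{-n/m}.$$
Thus $A\in\mathrm{Bad}$. ∎

## 5. Affine forms

Call a pair $(A,\xi)\in\mathcal M\times\mathbb R^m$ *badly approximable* if
$$\inf_{q\in\mathbb Z^n\setminus\{0\}}|q|^{n/m}\|Aq-\xi\|>0 .$$
For completeness we prove the two statements of [BFS] about these pairs. Neither is needed for Theorem 1.

The first is [BFS, Corollary 1.4], whose proof is omitted there. The idea of adding to a homogeneous strategy is due to Einsiedler and Tseng [ET].

**Theorem 2.** *For every $\xi\in\mathbb R^m$, the set of $A$ such that $(A,\xi)$ is badly approximable is HAW.*

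*Proof.* By Theorem 1 we may assume that $\xi\notin\mathbb Z^m$. Lemma 2 also holds for two subspaces at once: apply Lemma 1 to the product of the two determinants, and use compactness in both pairs $(S,T)$. Run the strategy of Section 4 with the resulting constant $c$, choosing the second subspace as follows.

The coset
$$\Gamma_k=g_{t_k}u_{A_k}\big(\mathbb Z^d-(\xi,0)\big)$$
of $\Lambda_k$ does not contain $0$. Let $v_k$ be a shortest vector of $\Gamma_k$. In round $k$, Alice takes as her second subspace any $m$-dimensional subspace containing $v_k$.

The bound $E_k\le E$ holds as before. As in (6), we have $\Gamma_{k+1}=G\Gamma_k$ with $G=g_su_X$. The first inequality in (4), applied to the second subspace, gives
$$|Gv_k|\ge ce^{ns}|v_k|\ge|v_k|.$$
Every other $v\in\Gamma_k$ satisfies $2|v|\ge|v-v_k|\ge e^{-E}$ by (2). The second inequality in (4) then gives $|Gv|\ge\frac c2e^{-m\tau'-E}$. Hence
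$$|v_{k+1}|\ge\min\big(|v_k|,\ \tfrac c2e^{-m\tau'-E}\big),$$
so $\inf_k|v_k|>0$. The last part of Section 4 now applies with $\Gamma_k$ in place of $\Lambda_k$ and $Aq-\xi$ in place of $Aq$. ∎

The second statement is [BFS, Theorem 1.1]. Our proof is a short form of the classical transference argument used in [BHKV, BFK]. It uses Dirichlet's theorem: there is $C_0=C_0(m,n)$ such that, for all $A\in\mathcal M$ and $0<\varepsilon<1$, some nonzero $y\in\mathbb Z^m$ satisfies $\|A^{\mathsf T}y\|\le\varepsilon$ and $|y|\le C_0\varepsilon^{-n/m}$.

**Theorem 3.** *For every $A\in\mathcal M$, the set of $\xi\in\mathbb R^m$ such that $(A,\xi)$ is badly approximable is HAW.*

*Proof.* For each $k\ge0$, let $y_k$ minimize $\|A^{\mathsf T}y\|$ on the finite nonempty shell
$$\{y\in\mathbb Z^m:\ \beta^{-k}\le|y|<\beta^{-k-1}\}.$$
Let $\eta$ be the smaller of $1/4$ and Bob's initial radius. The first ball with radius $\rho\le\eta\beta^{k+1}$ has $\rho>\eta\beta^{k+2}$, so different values of $k$ give different balls. On this ball, $y_k\cdot\xi$ stays within $1/4$ of its value at the centre. Alice chooses the hyperplane $\{y_k\cdot\xi=j\}$, where $j$ is an integer nearest to that value. On all other turns she waits.

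The balls shrink to a point $\xi$, which satisfies
$$\|y_k\cdot\xi\|\ \ge\ \min\big(\tfrac14,\ \beta\cdot\eta\beta^{k+2}\,|y_k|\big)\ \ge\ \kappa:=\eta\beta^3\qquad\text{for all }k.$$

Given $q\in\mathbb Z^n\setminus\{0\}$, apply Dirichlet's theorem with $\varepsilon=\kappa/(2|q|)$. Replace the resulting $y$ by the vector $y_k$ in the same shell. Then $\|A^{\mathsf T}y_k\|\le\varepsilon$ and $|y_k|\le C_1|q|^{n/m}$, where $C_1=\beta^{-1}C_0(2/\kappa)^{n/m}$. The identity
$$y_k\cdot\xi=(A^{\mathsf T}y_k)\cdot q-y_k\cdot(Aq-\xi)$$
now gives
$$\kappa\ \le\ |q|\,\|A^{\mathsf T}y_k\|+|y_k|\,\|Aq-\xi\|\ \le\ \kappa/2+C_1|q|^{n/m}\|Aq-\xi\| .$$
Hence $|q|^{n/m}\|Aq-\xi\|\ge\kappa/(2C_1)$. ∎
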